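\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\FK}{(\mathrm{FK})}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fin}{f^{\rm in}}
\newcommand{\cin}{c^{\rm in}}

\begin{document}

\begin{center}
{\Large\bf An Analytical Description of PDF Fits beyond Lazy Training}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The uncertainties of Parton Distribution Functions (PDFs) fitted with neural
networks depend on how the networks are trained. The known analytical solution of
the training equations requires a constant Neural Tangent Kernel (NTK) and data
that are linear in the PDFs. It therefore omits the rich phase, in which the
network acquires its features. In this work we derive a solution that starts at
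initialisation and includes that phase. We prove that its error is controlled by
the product of the departure from a constant diagonal kernel and the ratio of
successive learning rates, plus the effect of any neglected modes. The solution
is exact for a frozen NTK with any spectrum, and becomes exact for a strongly
evolving NTK as its spectrum becomes hierarchical. We establish the assumptions
for finite $\tanh$ networks, with several flavours and with DIS or hadronic data,
in the limit of slowly varying PDFs. The response to data fluctuations is also
computed. Once a mode has been learned, its leading contribution to the covariance
agrees with the frozen-kernel result. While it is being learned, a growing kernel
drives its variance above that of the data, which is impossible for any fixed
kernel.
\end{abstract}

\tableofcontents

\section{Introduction}

Every prediction for a hadron collider involves Parton Distribution Functions
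(PDFs), and many precision measurements are now limited by their uncertainties.
PDFs are functions inferred from finitely many data, so the result of a fit
depends on the parametrisation and on the algorithm that trains it. In the NNPDF
approach~\cite{NNPDF}, neural networks are trained on Monte Carlo replicas of the
data and stopped before convergence. The training trajectory is then part of the
definition of the PDFs.

Chiefa, Del Debbio and Kenway~\cite{CDK1} analysed this trajectory using the
Neural Tangent Kernel (NTK)~\cite{Jacot,Lee}. They found a \emph{rich} phase, in
which some eigenvalues of the NTK grow by up to two orders of magnitude while the
spectrum stays hierarchical, followed by a \emph{lazy} phase with a nearly
constant NTK. For the lazy phase and for deep inelastic scattering (DIS) data they
obtained the solution $f_t=U(t)f_0+V(t)Y$. They have since extended it to eight
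flavours~\cite{CDK2}. In both papers the solution holds from the time at which the
NTK is frozen, and the network is trained numerically up to that time. NTKs taken
at fixed stages of training are also used in Ref.~\cite{Elmer}. Non-linear effects
on the replica distribution have been computed at a minimum of the
loss~\cite{Critical,Costantini}, rather than along the trajectory.

In this work we use the hierarchy of the spectrum, in place of the constancy of
the NTK, to solve the training equations. For non-degenerate modes our result,
Eq.~\eqref{eq:quad} below, reads
\[
 f_t\simeq f_0+\sum_k\int_0^{\sigma_k(t)} q_k(\sigma)\,d\sigma\,,\qquad
 t=\int_0^{\sigma_k(t)}\frac{d\sigma}{h_k(\sigma)\,(\alpha_k-\sigma)}\,.
\]
Here $\alpha_k$ is the amplitude to be learned in mode $k$, $h_k$ is the learning
rate of that mode, and $q_k$ is its shape in PDF space. Both $h_k$ and $q_k$ vary
along a curve in parameter space that depends on the data only through the faster
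modes. When they are constant we recover the solution of Refs.~\cite{CDK1,CDK2}.
We prove an error bound that allows them to change by large factors, and a
corresponding bound for the response to the data.

Several ingredients are borrowed. The reduction of systems with many time scales
goes back to Tikhonov and Hoppensteadt~\cite{Tikhonov,Hoppensteadt}. Our nested
projectors are those of task-priority control~\cite{Siciliano}, and their static
linear counterpart is layered least squares~\cite{Vavasis}. The hierarchy of a
fixed smooth kernel on a small domain is described in Ref.~\cite{Flat}. In machine
learning, rich dynamics has been solved for linear and quadratic networks under
commutativity or isotropy assumptions~\cite{Saxe,Ziyin}. Learning in stages has
been studied for linear networks with anisotropic inputs~\cite{Watanabe}, and for
two-layer networks with single-index targets~\cite{Berthier,Gerbelot} or small
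initial weights~\cite{Kunin}. What is new here is a single solution for a general
parametrisation and initial condition, with an error bound that is uniform across
all the stages and vanishes in the lazy case, together with its consequences for
PDF uncertainties.

Our study is analytical and is restricted to gradient flow. We verify the
assumptions in two families of networks, but we have not tested them numerically
on a realistic dataset.

Section~\ref{sec:setup} fixes the notation and recalls the lazy solution.
Section~\ref{sec:dyn} puts the exact flow in triangular form.
Section~\ref{sec:rich} presents the solution, its uncertainties and the examples,
and Section~\ref{sec:concl} concludes. The longer derivations are in the
appendices.

\section{PDF Fits and the Frozen Kernel}
\label{sec:setup}

Let $f(\theta)$ be the vector of PDF values for all flavours and all points of an
$x$-grid. It is a smooth function of the parameters $\theta\in\mathbb R^P$, and
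may include preprocessing and sum-rule normalisations. The predictions $T[f]$ are
linear in $f$ for DIS and quadratic for hadronic collisions. Given data $Y$ with
covariance $C_Y$, a replica is trained according to
\begin{equation}
 \dot\theta_t=-\nabla\cL(\theta_t)\,,\qquad
 \cL=\tfrac12\big|C_Y^{-1/2}\big(Y-T[f(\theta)]\big)\big|^2 .
 \label{eq:flow}
\end{equation}
We use Euclidean norms for vectors and operator norms for matrices, and
$\partial$ denotes the Jacobian with respect to $\theta$.

For DIS data $T[f]=\FK f$. With $A=C_Y^{-1/2}\FK$ and the NTK
$\Theta=\partial f\,\partial f^T$, the PDFs obey
$\dot f_t=\Theta A^T(C_Y^{-1/2}Y-Af_t)$. Suppose that $\Theta$ is constant, and let
$v_k$ be orthonormal eigenvectors of $A\Theta A^T$ for its non-zero eigenvalues
$h_k$. The solution of Refs.~\cite{CDK1,CDK2} can be written as
\begin{equation}
 f_t=U(t)f_0+V(t)Y\,,\quad U=1-V\FK\,,\quad
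 V=\sum_k\frac{1-e^{-h_kt}}{h_k}\,\Theta A^Tv_kv_k^TC_Y^{-1/2}.
 \label{eq:lazy}
\end{equation}

\section{Training Dynamics with an Evolving Kernel}
\label{sec:dyn}

\subsection{Splitting the Loss into Modes}

We write the loss as
\begin{equation}
 \cL=\frac12\sum_{k=1}^n s_k^2\,|r_k(\theta)|^2+\cL_*(\theta)\,,\qquad
 s_1\ge\dots\ge s_n>0\,,\qquad \epsilon=\max_{k<n}\frac{s_{k+1}^2}{s_k^2}\,,
 \label{eq:split}
\end{equation}
with $\epsilon=0$ if $n=1$. The smooth functions $r_k\in\mathbb R^{d_k}$ are the
residuals of the modes that we follow, and $s_k^2$ sets the scale of their learning
rates. Taking $d_k>1$ groups together modes of comparable speed. The smooth
remainder $\cL_*$ contains the modes that are too slow to be learned before
stopping.

The simplest way to obtain Eq.~\eqref{eq:split} is to choose orthonormal vectors
in data space, collect them in blocks $v_1,\dots,v_n$, and set
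\begin{equation}
 r_k=a_k-g_k(\theta)\,,\qquad a_k=s_k^{-1}v_k^TC_Y^{-1/2}Y\,,\qquad
 g_k=s_k^{-1}v_k^TC_Y^{-1/2}T[f(\theta)]\,.
 \label{eq:fixed}
\end{equation}
We call this a \emph{fixed-basis} splitting. Over Monte Carlo replicas, the
components of $a_k$ are independent with variance $s_k^{-2}$, and $\cL_*$ does not
depend on them. A splitting adapted to hadronic data is constructed in
Appendix~\ref{app:flat}.

\subsection{The Flow in Triangular Form}

Let $J_k=-\partial r_k$. We orthogonalise these gradients from the fastest to the
slowest, starting from $\Pi_1=1$:
\begin{equation}
 D_k=J_k\Pi_kJ_k^T\,,\quad X_k=\Pi_kJ_k^TD_k^{-1}\,,\quad
 \Pi_{k+1}=\Pi_k-X_kD_kX_k^T\,,\quad \Lambda_{lk}=J_lX_k\,.
 \label{eq:GS}
\end{equation}
By induction $J_l\Pi_k=0$ for $l<k$. Hence $\Lambda_{lk}=0$ for $l<k$, while
$\Lambda_{kk}=1$. In words, motion along $X_k$ changes mode $k$ at unit rate and
leaves the faster modes untouched. Multiplying
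$1=\Pi_l+\sum_{k<l}X_kD_kX_k^T$ by $J_l^T$ gives
\begin{equation}
 J_l^T=\sum_{k\le l}X_kD_k\Lambda_{lk}^T\,,\qquad JJ^T=\Lambda D\Lambda^T ,
 \label{eq:LDL}
\end{equation}
where $J$ stacks the $J_k$ and $D$ is block diagonal. For DIS data in a fixed
basis, $s_js_kJ_jJ_k^T=v_j^TA\Theta A^Tv_k$, so $D$ and $\Lambda$ are determined by
the NTK at the point $\theta$.

With $b=-\nabla\cL_*$, the flow~\eqref{eq:flow} is exactly
\begin{equation}
 \dot\theta_t=\sum_kX_ku_k+b\,,\qquad u_k=s_k^2D_k(r_k+e_k)\,,\qquad
 e_k=\sum_{l>k}\frac{s_l^2}{s_k^2}\,\Lambda_{lk}^Tr_l\,.
 \label{eq:tri}
\end{equation}

\section{Rich Training}
\label{sec:rich}

\subsection{Analytical Results}

Starting from $\vartheta_0=\theta_0$, we define $n$ consecutive \emph{arcs} by
\begin{equation}
 \dot\gamma_k=s_k^2\,(X_kD_kr_k)(\gamma_k)\,,\qquad
 \gamma_k(0)=\vartheta_{k-1}\,,\qquad \vartheta_k=\lim_{t\to\infty}\gamma_k(t)\,.
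 \label{eq:arcs}
\end{equation}
Arc $k$ fits mode $k$ while keeping the faster modes fitted. Our solution adds up
the displacements along all the arcs, taken at the same time $t$. For the
parameters, and for any observable $O(\theta)$ such as the PDFs, it is
\begin{equation}
 \hat\theta_t=\theta_0+\sum_k\big[\gamma_k(t)-\vartheta_{k-1}\big]\,,\qquad
 \hat O_t=O(\theta_0)+\sum_k\big[O(\gamma_k(t))-O(\vartheta_{k-1})\big]\,.
 \label{eq:sol}
\end{equation}

\paragraph{Assumptions.}
We assume that the arcs exist for all $t\ge0$. Let $\Omega$ be an open set
containing the balls of radius $\rho$ around all the points $\gamma_k(t)$ and
$\hat\theta_t$. We require that on $\Omega$:
\begin{itemize}
\item[(A1)] $\|J_k\|,\|D_k\|,\|X_k\|\le\kappa$, and
 $\mathrm{Re}\,z^\dagger D_kz\ge|z|^2/\kappa$ for all $z$;
\item[(A2)] $\|\Lambda_{lk}\|\le\lambda$ for $l>k$, and $X_k$, $D_k$,
 $\Lambda_{lk}$ have Lipschitz constant $L$;
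\item[(A3)] $|r_k|\le R$ and $|b|\le\beta$.
\end{itemize}
These conditions do not refer to the unknown trajectory $\theta_t$. For DIS data
they say that the entries $v_j^TA\Theta A^Tv_k$ remain at most of order $s_js_k$
and that no retained mode degenerates. This is more than a hierarchy of the
eigenvalues alone, but the entries may change by large factors. We define
\begin{equation}
 \eta=\lambda+LR\,,\qquad \cE(t)=\eta\,\epsilon\,R+\beta t\,.
\end{equation}
The number $\eta$ measures the departure from a constant diagonal kernel. It need
not be small.

\paragraph{Error bound.}
\emph{There is a constant $C$, depending only on $n$, $\kappa$ and an upper bound on
$\eta$, such that, if $C\eta\epsilon\le1$ and $C\cE(t)<\rho$, then}
\begin{equation}
 |\theta_t-\hat\theta_t|\le C\,\cE(t)\,.
 \label{eq:bound}
\end{equation}
\emph{If $\partial O$ has norm at most $M_1$ and Lipschitz constant $M_2$ on
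$\Omega$, then also}
\begin{equation}
 |O(\theta_t)-\hat O_t|\le C\big[(M_1+M_2R)\,\cE(t)+M_2R^2\epsilon\big]\,.
 \label{eq:obs}
\end{equation}

Equations~\eqref{eq:sol}--\eqref{eq:obs} are our main result, and are derived in
Appendix~\ref{app:main}. The constant has no further dependence on the size of
the network or of the dataset, on the rates $s_k^2$, or on $t$. If $\beta=0$ the
bound holds for all times. If $\cL_*$ consists of slower modes, with $\beta$ of
order $\epsilon s_n^2R$, the error is of order $\epsilon$ throughout the times
$t=O(s_n^{-2})$ over which the $n$ modes are learned.

\paragraph{The lazy solution as a special case.}
A frozen NTK corresponds to the model $f=f_0+\Theta^{1/2}(\theta-\theta_0)$. Use
the basis $v_k$ of Eq.~\eqref{eq:lazy}, with $s_k^2=h_k$. The $J_k$ are then constant
and orthonormal, and $\cL_*$ is constant. Thus $\eta=\beta=0$, and $M_2=0$ for
$O=f$. The error vanishes whatever the spectrum, and Eq.~\eqref{eq:sol} coincides
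with Eq.~\eqref{eq:lazy}.

\paragraph{Integration of the arcs.}
Consider a fixed-basis splitting with all $d_k=1$. The vector fields $X_k$ do not
depend on $Y$. Let $\Phi_k^\sigma$ be the flow of $X_k$, and set
\begin{equation}
 \alpha_k=a_k-g_k(\vartheta_{k-1})\,,\quad
 h_k(\sigma)=s_k^2D_k\big(\Phi_k^\sigma\vartheta_{k-1}\big)\,,\quad
 q_k(\sigma)=(\partial f\,X_k)\big(\Phi_k^\sigma\vartheta_{k-1}\big)\,.
\end{equation}
Along this flow $r_k=\alpha_k-\sigma$. Hence
$\gamma_k(t)=\Phi_k^{\sigma_k(t)}\vartheta_{k-1}$ with
$\dot\sigma_k=h_k(\sigma_k)(\alpha_k-\sigma_k)$, and
$\vartheta_k=\Phi_k^{\alpha_k}\vartheta_{k-1}$. Separating the variables, we find
\begin{equation}
 \hat f_t=f_0+\sum_k\int_0^{\sigma_k(t)}q_k(\sigma)\,d\sigma\,,\qquad
 t=\int_0^{\sigma_k(t)}\frac{d\sigma}{h_k(\sigma)\,(\alpha_k-\sigma)}\,.
 \label{eq:quad}
\end{equation}
In general the curves $\Phi_k^\sigma\vartheta_{k-1}$ have to be traced numerically.
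However, curve $k$ depends only on $\theta_0$ and $a_1,\dots,a_{k-1}$. The training
time and $a_k$ just determine how far the network has moved along it. In
particular, the extrapolation is set by the shapes $q_k$ that the kernel had
while each mode was being learned.

For DIS data the result can be put in the form of Eq.~\eqref{eq:lazy}. Let
$\bar q(t)$ have columns $\alpha_k^{-1}\int_0^{\sigma_k(t)}q_k\,d\sigma$, and let
$\bar\Lambda_{lk}=\alpha_k^{-1}\int_0^{\alpha_k}\Lambda_{lk}\,d\sigma$ along arc $k$,
both defined by continuity at $\alpha_k=0$. Following $r_l$ along the arcs gives
$r(\theta_0)=\bar\Lambda\alpha$. With $S=\mathrm{diag}(s_k)$ and
$v=(v_1,\dots,v_n)$, we obtain
\begin{equation}
 \hat f_t=U(t)f_0+V(t)Y\,,\quad U=1-V\FK\,,\quad
 V=\bar q(t)\,\bar\Lambda^{-1}S^{-1}v^TC_Y^{-1/2}.
\end{equation}
Here $f_0$ is the network at initialisation, and the operators depend on the data
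and on $\theta_0$ through the arcs.

\subsection{Central Value and Covariance of the Trained Fields}
\label{sec:cov}

Suppose that the replicas of an ensemble, each with its own data and initial
weights, satisfy the assumptions with common constants. By the triangle inequality,
the ensemble means of a scalar $O(\theta_t)$ and of $\hat O_t$ differ by at most
the right-hand side of Eq.~\eqref{eq:obs}. The same is true of their standard
deviations. No expansion in the noise is involved.

For precise data the spread can be smaller than this bound, so we need two finer
statements. The first is that the learned modes follow the pseudo-data. Under the
conditions of Eq.~\eqref{eq:bound}, for $m\le n$ and with $s_{n+1}=0$,
\begin{equation}
 \Big(\sum_{k\le m}s_k^2|r_k(\theta_t)|^2\Big)^{1/2}\le
 C\Big[s_1R\,e^{-s_m^2t/C}+\frac{s_{m+1}^2R+\beta}{s_m}\Big]\,.
 \label{eq:learned}
\end{equation}
The left-hand side is in units of the experimental errors. This is shown in
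Appendix~\ref{app:main}.

The second statement, derived in Appendix~\ref{app:resp}, concerns the response.
\emph{Take a fixed-basis splitting and $\rho\le R$. Suppose that $g_k$, $\cL_*$ and $O$
are holomorphic, and that the assumed bounds hold, on a set
$\Omega\subset\mathbb C^P$ containing the complex balls of radius $\rho$. Then, with
a larger $C$, the derivatives of $\theta_t-\hat\theta_t$ and $O(\theta_t)-\hat O_t$
with respect to $a$ and $\theta_0$ are bounded by the right-hand sides of
Eqs.~\eqref{eq:bound} and~\eqref{eq:obs} divided by $\rho$.}
We may therefore propagate arbitrarily small fluctuations through the analytical
solution. We now do so for $d_k=1$, to first order in the fluctuations of the $a_k$.

\paragraph{After the modes have been learned.}
Differentiating $\vartheta_k=\Phi_k^{\alpha_k}\vartheta_{k-1}$, and using
$g_k\circ\Phi_k^\sigma=g_k+\sigma$, gives
\begin{equation}
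 d\vartheta_k=\cT_k\,d\vartheta_{k-1}+X_k(\vartheta_k)\,da_k\,,\qquad
 \cT_k=(1-X_kJ_k)(\vartheta_k)\;\partial\Phi_k^{\alpha_k}(\vartheta_{k-1})\,.
\end{equation}
Perturbations of the initial weights are thus propagated by $\cT_n\cdots\cT_1$.
At fixed $\theta_0$,
\begin{equation}
 \mathrm{Cov}[\hat f_\infty]=\sum_k s_k^{-2}\,\mathcal Q_k\mathcal Q_k^T\,,\qquad
 \mathcal Q_k=\partial f(\vartheta_n)\,\cT_n\cdots\cT_{k+1}X_k(\vartheta_k)\,.
 \label{eq:cov}
\end{equation}
Freezing the NTK at $\vartheta_n$, with the same $n$ modes, would replace the
$\mathcal Q_k$ by the columns of $\partial f\,J^T(JJ^T)^{-1}$. The last column equals
$\mathcal Q_n$, because $X_n$ lies in the range of $J^T$ and $J_lX_n=\delta_{ln}$.
The other terms have weights smaller by at least a factor $\epsilon$. The
frozen-kernel covariance is therefore correct at leading order at this stage, even
after a rich phase.

\paragraph{While a mode is being learned.}
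The only term of $\hat g_{k,t}$ that depends on $a_k$ is $\sigma_k(t)$. The fitted
mode thus responds to its own datum with gain $G=\partial\sigma_k/\partial\alpha_k$,
and its variance is at least $G^2$ times that of the datum. We drop the index $k$
and take $\alpha>0$. Differentiating Eq.~\eqref{eq:quad} at fixed $t$ gives
\begin{equation}
 G=h(\sigma)\,(\alpha-\sigma)\int_0^\sigma\frac{du}{h(u)\,(\alpha-u)^2}\,.
 \label{eq:gain}
\end{equation}
For constant $h$ this is $\sigma/\alpha=1-e^{-ht}$. If $h$ is non-decreasing, then
$h(\sigma)/h(u)\ge1$ and so $G\ge\sigma/\alpha$. A growing kernel therefore transmits
more noise than a frozen one that has fitted the same fraction of the signal.

Near the end of the arc we insert
$1/h(u)=1/h(\alpha)+(\alpha-u)h'(\alpha)/h(\alpha)^2+O((\alpha-u)^2)$ and find
\begin{equation}
 G=1+\frac{h'(\alpha)}{h(\alpha)}\,(\alpha-\sigma)\log\frac{\alpha}{\alpha-\sigma}
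 +O(\alpha-\sigma)\,.
 \label{eq:over}
\end{equation}
If $h'(\alpha)>0$, the gain exceeds one before it settles. The trained network has
the same overshoot whenever the error on the response is smaller than $G-1$. No
constant, data-independent kernel can produce it, since the response in data
space is then $1-e^{-tA\Theta A^T}$, whose norm is at most one.

\subsection{Networks that Satisfy the Assumptions}
\label{sec:examples}

\paragraph{A network with explicit arcs.}
Let $A\phi_k=s_kv_k$, $k=1,\dots,n$, be singular pairs of $A$, and let $A\phi_*=0$.
Consider the two-layer linear network
\[
 f=\mu\Big(\sum_k y_k\phi_k+y_*\phi_*\Big)\,,\qquad g_k=\mu y_k\,,\qquad \beta=0\,,
\]
started from $\mu=\mu_0>0$ and $y_k=0$. As usual for linear networks~\cite{Saxe},
$\mu^2-\sum_ky_k^2$ is conserved along each $\nabla g_j$, and hence along the arcs.
On arc $k$ we have $g_j=a_j$ for $j<k$, $g_k=\sigma$, and $y_j=0$ for $j>k$. Put
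$B_k=\sum_{j<k}a_j^2$. Taking ratios of the leading minors of $JJ^T=\mu^2+yy^T$,
we obtain $\alpha_k=a_k$ and
\begin{equation}
 \mu^2=\frac{\mu_0^2+\sqrt{\mu_0^4+4(B_k+\sigma^2)}}{2}\,,\qquad
 h_k(\sigma)=s_k^2\,\mu^2\,\frac{\mu^4+B_k+\sigma^2}{\mu^4+B_k}\,.
\end{equation}
The arcs and $\hat\theta_t$ are bounded and have $\mu\ge\mu_0$. The assumptions
therefore hold for every $a$, with $\rho=\mu_0/2$ and constants independent of the
$s_k$. The example shows three things.

First, the solution covers arbitrarily large changes of the kernel. The
unconstrained component $\mu y_*$ is multiplied by $\mu(\vartheta_n)/\mu_0$ during
training, whereas the NTK frozen at initialisation predicts that it does not change.

Second, the gain can be arbitrarily large. Since
$h_1=s_1^2\sqrt{\mu_0^4+4\sigma^2}$, Eq.~\eqref{eq:gain} gives
$G\ge\frac14\,\mathrm{arsinh}(a_1/\mu_0^2)$ at $\sigma=a_1/2>0$.

Third, the power of $\epsilon$ in Eq.~\eqref{eq:bound} is optimal. Take $n=2$,
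$s_1=1$, $a_1a_2\ne0$ and a fixed $t>0$. The exact equation
$\dot y_2=\epsilon\mu(a_2-\mu y_2)$ gives
$y_2=\epsilon a_2\int_0^t\mu(\gamma_1(t'))\,dt'+O(\epsilon^2)$, while
$\hat y_2=\epsilon a_2\mu(\vartheta_1)t+O(\epsilon^2)$. These differ at order
$\epsilon$, because $\mu(\gamma_1(t'))<\mu(\vartheta_1)$.

\paragraph{Finite $\tanh$ networks with DIS and hadronic data.}
Let $\mathcal N$ be a $\tanh$ network of any fixed size, with one input, at least one
hidden layer, and $N_f$ linear outputs. Consider a closure test with
\begin{equation}
 f(x)=\mathcal N(\delta x;\theta)\,,\quad \fin(x)=F(\delta x)\,,\quad
 C_Y=C_0/s_1^2\,,\quad Y=T[\fin]+C_Y^{1/2}\xi\,,
\end{equation}
where $F$ is analytic and $T$ is a polynomial of degree at most two. The parameter
$\delta$ is the ratio of the range of the grid to the scale on which the functions
vary. The modes are the Taylor coefficients $c_k(\theta)\in\mathbb R^{N_f}$ of order
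$k-1$ of the network. We set $s_k=s_1\delta^{k-1}$, and $\nu=|\xi|/s_n$ measures the
noise relative to the last mode.

In Appendix~\ref{app:flat} we construct a splitting with $\epsilon\le\delta^2$. We
call the pair $(\theta_0,F)$ \emph{regular} if its arcs at $\delta=\nu=0$ are bounded
and non-degenerate. For every regular pair we show that
\begin{equation}
 |\theta_t-\hat\theta_t|\le C'\big[\delta^2+(\delta+\nu)^2s_n^2t\big]
 \label{eq:flat}
\end{equation}
whenever $\nu$ and the bracket are small enough, with $C'$ independent of $\delta$,
$s_1$, $\xi$ and $t$. For DIS data, $(\delta+\nu)^2$ can be replaced by
$\delta(\delta+\nu)$. Regularity is an open condition. It can be met for almost every
$\theta_0$ at which the linearised data resolve polynomials of degree below $n$,
provided that the last hidden layer has at least $n$ neurons. The displacement of the
parameters does not shrink in this limit, and the network is not linearised.

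\section{Conclusions}
\label{sec:concl}

A constant NTK is not necessary for an analytical description of a PDF fit. When
the kernel keeps a hierarchical structure, training reduces to a sequence of arcs,
with an error proportional to the ratio of successive learning rates. The solution
starts at initialisation, allows for hadronic data, and contains the lazy solution
of Refs.~\cite{CDK1,CDK2} as an exact special case.

It also shows when uncertainties computed from a frozen kernel can be trusted.
They are correct at leading order after the modes have been learned,
Eq.~\eqref{eq:cov}. They can be too small by a large factor if training stops while
a mode with a growing eigenvalue is being learned, Eq.~\eqref{eq:gain}.

Some limitations remain. Our constant $C$ grows at least exponentially with $LR$ and has
not been evaluated for a realistic fit. A block of modes with comparable rates is
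separated from the other blocks, but is not reduced to a quadrature, so little is
gained for a rapidly evolving kernel without spectral gaps. Measuring $D_k$ and
$\Lambda_{lk}$ in the fits of Refs.~\cite{CDK1,CDK2} would show how close those fits
are to the regime studied here.

\appendix

\section{Detailed derivation of the error bound}
\label{app:main}

We write $x\lesssim y$ for $x\le Cy$, with $C$ depending only on $n$, $\kappa$ and
an upper bound on $\eta$. Define
\[
 w_k=r_k(\gamma_k)\,,\quad \hat u_k=s_k^2D_k(\gamma_k)w_k\,,\quad
 \omega_k=u_k(\theta_t)-\hat u_k\,,\quad \Delta=|\theta_t-\hat\theta_t|\,,
\]
\[
 N_k=\int_0^t|\omega_k|\,,\qquad N=\sum_kN_k\,,\qquad
 W=\sum_k\int_0^t|\hat u_k|\,|\theta-\gamma_k|\,.
\]
We work before the first time at which $\Delta=\rho$, so that $\theta_t\in\Omega$.
If $\dot z=-s_k^2D_kz+\mathcal F$, with $D_k$ evaluated along any path in $\Omega$,
then (A1) gives $\frac{d}{dt}|z|\le-s_k^2|z|/\kappa+|\mathcal F|$ almost everywhere.
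Hence
\begin{equation}
 s_k^2\int_0^t|z|\le\kappa\Big(|z(0)|+\int_0^t|\mathcal F|\Big)\,.
 \label{eq:diss}
\end{equation}

\paragraph{Overlap of the arcs.}
We have $\dot\gamma_k=X_k\hat u_k$ and $\dot w_k=-\hat u_k$. Therefore
$|w_k|\le Re^{-s_k^2t/\kappa}$, and
\begin{equation}
 |\hat u_k|\lesssim s_k^2Re^{-s_k^2t/\kappa}\,,\qquad
 \int_0^\infty|\hat u_k|\lesssim R\,,\qquad s_k^2|w_k|\le\kappa|\hat u_k|\,.
 \label{eq:decay}
\end{equation}
Telescoping Eq.~\eqref{eq:sol} gives
$\hat\theta_t-\gamma_k=\sum_{j<k}(\gamma_j-\vartheta_j)+\sum_{j>k}(\gamma_j-\vartheta_{j-1})$,
so that
\begin{equation}
 |\hat\theta_t-\gamma_k(t)|\lesssim
 R\Big(\sum_{j<k}e^{-s_j^2t/\kappa}+\sum_{j>k}s_j^2t\Big)\,.
 \label{eq:overlap}
\end{equation}
Multiply by $|\hat u_k|$ and integrate over $t\ge0$. Up to a constant, a term with
$j<k$ contributes at most $R^2s_k^2/s_j^2$, and a term with $j>k$ at most
$R^2s_j^2/s_k^2$. Both ratios are at most $\epsilon$, and so
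\begin{equation}
 W\lesssim R^2\epsilon+\sum_k\int_0^t|\hat u_k|\,\Delta\,.
 \label{eq:W}
\end{equation}

\paragraph{Comparison of the velocities.}
The change in $r_k$ that is still to come from the faster arcs is described by
\[
 m_k=\sum_{j<k}\big[r_k(\gamma_j(t))-r_k(\vartheta_j)\big]
 =\sum_{j<k}\int_t^\infty\Lambda_{kj}(\gamma_j)\,\hat u_j\,.
\]
By Eq.~\eqref{eq:decay}, $s_k^2\int_0^\infty|m_k|\lesssim\lambda\epsilon R$. Set
\[
 z_k=r_k(\theta_t)+e_k(\theta_t)-w_k-m_k\,.
\]
The sum $w_k(0)+m_k(0)$ telescopes to $r_k(\theta_0)$, so
$|z_k(0)|=|e_k(\theta_0)|\lesssim\lambda\epsilon R$. From Eq.~\eqref{eq:tri},
\begin{equation}
 \omega_k=s_k^2D_k(\theta_t)z_k+p_k\,,\qquad
 p_k=s_k^2D_k(\theta_t)m_k+s_k^2\big[D_k(\theta_t)-D_k(\gamma_k)\big]w_k\,,
 \label{eq:omega}
\end{equation}
and (A2) with Eq.~\eqref{eq:decay} gives $\int_0^t|p_k|\lesssim\lambda\epsilon R+LW$.
Along the true flow $\dot r_k=-u_k-\sum_{j<k}\Lambda_{kj}u_j-J_kb$. It follows that
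\begin{align}
 \dot z_k={}&-s_k^2D_k(\theta_t)z_k-p_k-J_kb+\dot e_k\nonumber\\
 &-\sum_{j<k}\Big(\Lambda_{kj}(\theta_t)\,\omega_j
 +\big[\Lambda_{kj}(\theta_t)-\Lambda_{kj}(\gamma_j)\big]\hat u_j\Big)\,.
 \label{eq:z}
\end{align}
The definition of $e_k$ gives
$|\dot e_k|\le n\epsilon(LR+\lambda\kappa)|\dot\theta_t|$ almost everywhere, and
$\int_0^t|\dot\theta|\lesssim N+R+\beta t$. We apply Eq.~\eqref{eq:diss} to
Eq.~\eqref{eq:z} and insert the result in Eq.~\eqref{eq:omega}:
\[
 N_k\lesssim\sum_{j<k}N_j+\cE(t)+LW+\eta\epsilon N\,.
\]
Induction on $k$ removes the first sum, and gives
$N\lesssim\cE(t)+LW+\eta\epsilon N$. The condition $C\eta\epsilon\le1$, with $C$
large enough, lets us absorb the last term. Thus
\begin{equation}
 N\lesssim\cE(t)+LW\,.
 \label{eq:N}
\end{equation}

\paragraph{Closing the estimate.}
The two trajectories start at the same point and satisfy
\[
 \frac{d}{dt}(\theta_t-\hat\theta_t)=\sum_kX_k(\theta_t)\,\omega_k
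 +\sum_k\big[X_k(\theta_t)-X_k(\gamma_k)\big]\hat u_k+b\,.
\]
Hence $\Delta\le\kappa N+LW+\beta t$. By Eqs.~\eqref{eq:W} and~\eqref{eq:N}, and
since $LR^2\epsilon\le\cE(t)$,
\[
 \Delta(t)\lesssim\cE(t)+L\sum_k\int_0^t|\hat u_k|\,\Delta\,.
\]
The function $\cE$ is non-decreasing, and $L\sum_k\int_0^\infty|\hat u_k|\lesssim\eta$.
Gr\"onwall's inequality therefore gives Eq.~\eqref{eq:bound}, with a constant
independent of $t$. As long as $C\cE(t)<\rho$, the error cannot reach $\rho$, which
removes our initial restriction on the time.

We also obtain $W\lesssim R^2\epsilon+R\,\cE(t)$ and $N+LW\lesssim\cE(t)$. For an
observable, the same differentiation with $\partial O\,X_k$ in place of $X_k$ gives
\[
 |O(\theta_t)-\hat O_t|\le M_1\kappa N+(M_1L+M_2\kappa)W+M_1\beta t\,,
\]
from which Eq.~\eqref{eq:obs} follows.

\paragraph{Residuals of the learned modes.}
Let $\tilde r$ and $\tilde J$ stack $s_kr_k$ and $s_kJ_k$ for $k\le m$. The matrix
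$\Lambda$ is unit triangular with bounded blocks, so its inverse is bounded.
Equation~\eqref{eq:LDL} then gives $\tilde J\tilde J^T\ge s_m^2/C$. Write
$\dot\theta_t=\tilde J^T\tilde r+\tilde b$, where
$|\tilde b|\lesssim s_{m+1}^2R+\beta$. Then
\[
 \frac{d}{dt}|\tilde r|^2=-2|\tilde J^T\tilde r|^2-2\,\tilde b\cdot\tilde J^T\tilde r
 \le-\frac{s_m^2}{C}\,|\tilde r|^2+|\tilde b|^2 .
\]
Integrating, with $|\tilde r(0)|\lesssim s_1R$, gives Eq.~\eqref{eq:learned}.

\section{Stability of the arcs and the response}
\label{app:resp}

\paragraph{Stability.}
After rescaling time, an arc solves $\dot\gamma=XDw$ and $\dot w=-Dw$. Consider a
second system, marked by primes, that also obeys (A1). Suppose that
$|\gamma'(0)-\gamma(0)|$ and $|w'(0)-w(0)|$ are at most $\tau$, and that
$\|X'-X\|$ and $\|D'-D\|$ are at most $\tau/R$ on $\Omega$. We have
\[
 \frac{d}{dt}(w'-w)=-D'(\gamma')(w'-w)-\big[D'(\gamma')-D(\gamma)\big]w\,.
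\]
Since $\int_0^\infty|w|\le\kappa R$, Eq.~\eqref{eq:diss} gives
$\int_0^t|w'-w|\lesssim\tau+L\int_0^t|w|\,|\gamma'-\gamma|$. Subtracting the equations
for $\gamma'$ and $\gamma$ gives the same bound for $|\gamma'(t)-\gamma(t)|$. By
Gr\"onwall's inequality,
\begin{equation}
 |\gamma'(t)-\gamma(t)|\lesssim\tau
 \label{eq:stab}
\end{equation}
while $\gamma'$ stays in $\Omega$. If $\tau\le\rho/C$, it stays there for all times.
The estimate applies successively to all $n$ arcs, since the end point of each
arc supplies the initial condition of the next.

\paragraph{Derivatives.}
Assume now the holomorphic hypotheses of Sec.~\ref{sec:cov}, and give $(a,\theta_0)$
a complex displacement of size at most $\rho/C$. By Eq.~\eqref{eq:stab}, for $C$
large enough each arc moves by at most $\rho/(4n)$, and so $\hat\theta_t$ moves by
less than $\rho/2$. The displaced problem satisfies (A1)--(A3) with $\rho/2$ and $2R$.

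The identities~\eqref{eq:GS}--\eqref{eq:tri} are algebraic, and remain valid with
transposes for complex matrices. Equation~\eqref{eq:diss} uses only the real part in
(A1). The proofs of Eqs.~\eqref{eq:bound} and~\eqref{eq:obs} therefore apply to the
displaced problem. Both $\theta_t$ and the arcs are holomorphic in $(a,\theta_0)$,
and so are the end points $\vartheta_k$, which are uniform limits. Cauchy's estimate
on discs of radius $\rho/C$ gives the stated bounds on the derivatives.

\section{The limit of slowly varying PDFs}
\label{app:flat}

\paragraph{Construction of the splitting.}
For $T$ of degree at most two, $T[\fin]-T[f]=T'[\bar f]\,(\fin-f)$ holds exactly, with
$\bar f=(f+\fin)/2$. Let $\cin_k$ be the Taylor coefficients of $F$. Let
$\cJ(\theta,\delta)$ be the matrix whose $k$-th block column, for $k\le n$, maps
$c\in\mathbb R^{N_f}$ to $C_0^{-1/2}T'[\bar f]\,(x^{k-1}c)$. Taylor expansion of
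$\fin-f$ gives
\[
 C_Y^{-1/2}(Y-T[f])=\cJ S(\cin-c)+s_n\zeta\,,\qquad
 \zeta=\xi/s_n+\delta\,\psi(\theta,\delta)\,,
\]
with $\psi$ analytic. Full column rank of $\cJ$ is what we mean by the data resolving
polynomials of degree below $n$. Where it holds, there is an analytic factorisation
$\cJ=Q\Gamma$, with $Q^TQ=1$ and $\Gamma$ upper triangular with positive diagonal.
Equation~\eqref{eq:split} then holds exactly with
\begin{equation}
 r=S^{-1}\Gamma S(\cin-c)+s_nS^{-1}Q^T\zeta\,,\qquad
 \cL_*=\tfrac12s_n^2\,\big|(1-QQ^T)\zeta\big|^2 .
\end{equation}
The non-zero blocks of $S^{-1}\Gamma S$ are $\delta^{k-j}\Gamma_{jk}$ with $k\ge j$, and
$s_nS^{-1}=\mathrm{diag}(\delta^{n-k})$. Thus $r$ is jointly analytic in
$(\theta,\delta,\xi/s_n)$. At $\delta=\nu=0$ it reduces to
\[
 r_k^0=\Gamma_{kk}(\theta,0)\,\big(\cin_k-c_k(\theta)\big)\,.
\]
On compact sets $|\nabla\cL_*|=O(s_n^2(\delta+\nu)^2)$. For DIS data $Q$ is constant,
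so this is a fixed-basis splitting and $|\nabla\cL_*|=O(s_n^2\delta(\delta+\nu))$.

\paragraph{Verification of the assumptions.}
In precise terms, a pair $(\theta_0,F)$ is regular if the arcs of $r^0$ stay in a compact
subset of the open set where $\cJ(\theta,0)$ has full column rank and $\partial r^0$
has full row rank. This condition does not involve the $s_k$, which only set the
speeds along the arcs. Let $\Omega$ be a neighbourhood of these arcs with compact
closure in the same open set. By analyticity, (A1)--(A3) hold on $\Omega$ for small
$\delta$ and $\nu$, with uniform $\kappa$, $\lambda$, $L$ and $R$.

By Eq.~\eqref{eq:stab}, the arcs of $r$ lie within $O(\delta+\nu)$ of those of $r^0$.
Given $t$, choose $k$ such that $s_ks_{k+1}t\le1\le s_{k-1}s_kt$, omitting the first
inequality if $k=n$ and the second if $k=1$. Equation~\eqref{eq:overlap} then shows that
$\hat\theta_t$ is within $O(\delta)$ of $\gamma_k(t)$. We can therefore choose $\rho$
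independently of $\delta$ and $\nu$, and Eq.~\eqref{eq:bound} becomes
Eq.~\eqref{eq:flat}.

\paragraph{Existence of regular pairs.}
Regularity is an open condition in $(\theta_0,\cin)$, by Eq.~\eqref{eq:stab}. For
$\cin=c(\theta_0)$ all the arcs reduce to the point $\theta_0$, where
$\partial r^0=-\mathrm{diag}(\Gamma_{kk})\,\partial c$. If $\cJ$ and $\partial c$ have
full rank there, every $\cin$ in a neighbourhood of $c(\theta_0)$ is regular, and this
neighbourhood does not depend on $\delta$.

It remains to show that $\partial c$ has full row rank for almost every $\theta_0$. Its
minors are analytic, so one example is enough. Choose the preactivations of the last
hidden layer to be $b_0+\mu_j\varphi(x)$. Here the $\mu_j$ are distinct,
$\tanh^{(m)}(b_0)\ne0$ for $0\le m<n$, and $\varphi$ is an iterate of $\tanh$, or the
identity if there is one hidden layer. The Taylor coefficients of the activations in
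the variable $\varphi$ are $\tanh^{(m)}(b_0)\,\mu_j^m/m!$. They form a rescaled
Vandermonde matrix, of rank $n$ if the layer has at least $n$ neurons. Since
$\varphi(0)=0$ and $\varphi'(0)=1$, the rank is the same in the variable $x$. For each
flavour this matrix is the derivative of $c$ with respect to the output weights of
that flavour. Hence $\partial c$ has rank $nN_f$.

\end{document}
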